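# Broadcasting on Random Directed Acyclic Graphs via Sample Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makur, Mossel, and Polyanskiy determined when a bit can be broadcast down a random layered directed acyclic graph (DAG) with noisy edges and majority gates. Below a critical noise level, layers of logarithmic size suffice. Above it, sub-exponential layers lose the bit, even for a decoder that knows the graph. We give a one-page proof of their theorem, with the same constants.

The idea is to run the decoder backwards. A threshold test on one layer is equivalent to a threshold test on the previous layer, and the new threshold is a sample quantile. Hence the decoder's advantage over guessing is exactly the probability that a composition of independent quantile maps lands in $(0,1]$. Achievability becomes a product over independent events, and the converse becomes a bound on a density. The same argument gives the AND-OR threshold for indegree $2$, and an impossibility result at the critical noise level.

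## I. Introduction

In *broadcasting on trees*, a fair bit travels away from the root of a tree $T$ through independent binary symmetric channels (BSCs) with crossover probability $\delta$. Evans, Kenyon, Peres, and Schulman [1] showed that distant layers retain information about the bit if $(1-2\delta)^2\,\mathrm{br}(T)>1$, and lose it if $(1-2\delta)^2\,\mathrm{br}(T)<1$, where $\mathrm{br}(T)$ is the branching number. A tree therefore has to grow exponentially to store one bit. Makur, Mossel, and Polyanskiy [2] found that logarithmic growth is enough once each vertex may take a majority vote among several parents. Their main theorem [2, Theorem 1] locates the critical noise level when the parents are chosen at random.

This paper gives a simpler proof of that theorem. Beyond elementary probability, it uses only the density of an order statistic and Hoeffding's inequality. No result of [2] is assumed.

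### A. Motivation

The proof in [2] follows the fraction of ones forwards through the layers. At low noise, this fraction is repelled from $\frac12$ towards one of two stable values. So one locates these values, couples a chain started at $0$ with a chain started at $1$, waits until they separate, and shows by conditioning that they stay apart.

In the opposite direction, the instability becomes useful. If we pull the decoder's threshold back towards the root, then $\frac12$ *attracts* it. There is now a single chain, which starts at its stable point and does not depend on the root bit. We only need it to stay near that point with positive probability.

### B. Outline

Subsection I-C defines the model. Section II states the results and relates the proofs to earlier work. Section III contains the whole proof of the main theorem. The remaining results are by-products: section IV treats AND-OR processing, and Appendix A treats the critical noise level. Section V lists some questions.

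### C. Random DAG Model

Fix an indegree $d$, a noise level $\delta\in(0,\frac12)$, and positive integers $L_0=1,L_1,L_2,\dots$. Put $\theta\triangleq1-2\delta$. Layer $k$ holds the bits $X_k=(X_{k,1},\dots,X_{k,L_k})$, and the root bit $X_0$ is fair. Each vertex of layer $k\ge1$ picks $d$ parents in layer $k-1$, independently, uniformly, and with replacement. These choices form the random DAG $G$. Each edge is an independent $\mathsf{BSC}(\delta)$, and each vertex applies a Boolean processing function to the $d$ bits that it receives.

Let $\sigma_k$ be the fraction of ones in layer $k$. When $G$ is averaged out, the $dL_k$ bits received by layer $k$ are i.i.d. $\mathsf{Bernoulli}(\delta+\theta\sigma_{k-1})$ given the earlier layers.

Superscripts $+$ and $-$ denote conditioning on $X_0=1$ and $X_0=0$. The best advantage available to a decoder that sees both $G$ and $X_k$ is the total variation (TV) distance
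$$\Delta_k(G)\triangleq\big\|P^+_{X_k|G}-P^-_{X_k|G}\big\|_{\mathsf{TV}}.$$
As in [2], we call reconstruction *impossible* if $\Delta_k(G)\to0$ for almost every $G$.

## II. Main Results and Discussion

### A. Results on Random DAG Models

For $d\ge3$, put $r\triangleq\lceil d/2\rceil$ and
$$\delta_{\mathsf{maj}}\triangleq\frac12-\frac{2^{d-2}}{r\binom dr},\qquad D\triangleq\frac{\theta\, r\binom dr}{2^{d-1}}.$$
Thus $D>1$ for $\delta<\delta_{\mathsf{maj}}$, and $D<1$ for $\delta>\delta_{\mathsf{maj}}$. For $x\in[0,1]$, let $g(x)$ be the probability that the majority of $d$ i.i.d. $\mathsf{Bernoulli}(\delta+\theta x)$ bits equals $1$. Ties at vertices are always settled by independent fair coins.

**Theorem 1** (Majority Rule Processing [2, Theorem 1]). *Let $d\ge3$, and let every vertex use the majority rule.*

1. *If $\delta<\delta_{\mathsf{maj}}$, then there is $b\in(\frac12,1)$ with $\gamma\triangleq g(b)-b>0$. For any such $b$, suppose that $\sum_k e^{-2\gamma^2L_k}<\infty$, as is the case when $L_k\ge\gamma^{-2}\log k$ for all large $k$. Then the decoder $\hat S_k\triangleq\mathbb 1\{\sigma_k\ge\frac12\}$ satisfies*
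$$\sup_k\,\mathbb P(\hat S_k\ne X_0)<\tfrac12 .$$
2. *If $\delta>\delta_{\mathsf{maj}}$ and $L_k=o(D^{-k})$, then reconstruction is impossible.*

This contains the full statement in [2]. The constant $D(\delta,d)$ there is our $D$. The constant $C(\delta,d)$ there is $\gamma^{-2}$ for a point $b$ slightly below the largest fixed point of $g$.

The method also proves the second random DAG theorem of [2], which concerns $d=2$. Let $N(x)\triangleq(1-\delta-\theta x)^2$. This is a decreasing, $2$-Lipschitz map from $[0,1]$ into $(0,1)$, so it has a unique fixed point $t_*$. Put
$$h\triangleq N\circ N,\qquad D_2\triangleq\max_{[0,1]}h',\qquad \delta_{\mathsf{andor}}\triangleq\frac{3-\sqrt7}{4}.$$

**Theorem 2** (AND-OR Rule Processing [2, Theorem 2]). *Let $d=2$, with AND at even levels and OR at odd levels.*

1. *If $\delta<\delta_{\mathsf{andor}}$, then there is $b\in(t_*,1)$ with $\gamma\triangleq h(b)-b>0$. For any such $b$, suppose that $\sum_k e^{-2\gamma^2L_k/9}<\infty$, as is the case when $L_k\ge16\gamma^{-2}\log k$ for all large $k$. Then*
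$$\sup_k\,\mathbb P\big(\mathbb 1\{\sigma_{2k}\ge t_*\}\ne X_0\big)<\tfrac12 .$$
2. *If $\delta>\delta_{\mathsf{andor}}$, then $D_2<1$. If moreover $L_k=o(\rho^{-k/2})$ for some $\rho\in(D_2,1)$, then reconstruction is impossible.*

Here $h$, $t_*$, and $D_2$ are the $g$, $t$, and $D(\delta)$ of [2, Section IV]. The lower bound on $\liminf L_k$ imposed there in part 2 is not needed.

Theorem 1 says nothing about $\delta=\delta_{\mathsf{maj}}$. Our proof reaches this case with a few more lines.

**Proposition 1** (Critical Noise Level). *In the setting of Theorem 1, if $\delta=\delta_{\mathsf{maj}}$ and $L_k=o(\sqrt k)$, then reconstruction is impossible.*

### B. Further Discussion

The only earlier proof of Theorem 1 that we know is the one in [2], which extends the case $d=3$ treated in [3]. We make four remarks about what changes and what is borrowed.

Firstly, the main simplification is in achievability. The argument of [2] has five steps:

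1. It differentiates $g$ with the Margulis-Russo formula.
2. It classifies the fixed points of $g$ by convexity.
3. It builds a monotone Markovian coupling of two chains.
4. It proves concentration conditionally on their joint history after a burn-in level.
5. It uses monotonicity to discard the event that the burn-in fails.

Here, step 1 is replaced by a textbook density, and step 2 is dropped because only $g'(\frac12)>1$ matters. Steps 3 to 5 are replaced by an exact identity (Lemma 1) and one product of *independent* events. Both proofs apply Hoeffding's inequality with the same margin $\gamma$, which is why the constants agree.

Secondly, the converse in [2] is already short. We obtain its contraction factor $D$ from Lemma 1. To pass to a decoder that knows $G$, we use the same argument as [2], and we include it in full.

Thirdly, Lemma 1 is an explicit instance of Siegmund's duality for monotone chains [4], in the pathwise form of Clifford and Sudbury [5]. This duality is a familiar tool for Wright-Fisher processes, see e.g. [6]. Describing a population by the distribution function of individual thresholds goes back at least to Granovetter [7]. Replacing majorities of bits by medians of uniform variables is the idea behind the median process [8], [9]. Briend, Devroye, and Lugosi [10] study a different model, the random recursive DAG. They use the equivalent beta integral for $g$ when $d$ is odd, and they relate majority decoding to a survival probability through a forward reflection argument. Our contribution is to identify the dual of the layered model as a chain of sample quantiles, and to derive both sides of the phase transition from it.

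Lastly, both thresholds predate the DAG model. For $\delta_{\mathsf{maj}}$, see the work on noisy formulae [11]–[13] and on recursive reconstruction on trees [14]. For $\delta_{\mathsf{andor}}$, see [15], and see [16] for its interpretation as a bifurcation of the NAND map.

## III. Analysis of Majority Rule Processing

We first encode a vertex, together with its parents and its noise, by one random threshold. Let $V_1,\dots,V_d$ be i.i.d. uniform on $[-\delta/\theta,(1-\delta)/\theta]$. For $x\in[0,1]$, the bits $\mathbb 1\{V_i\le x\}$ are i.i.d. $\mathsf{Bernoulli}(p)$, where $p=\delta+\theta x$. Let $T$ be the $r$th or the $(d+1-r)$th smallest $V_i$, according to a fair coin. Then the majority of these bits is $\mathbb 1\{T\le x\}$, with the coin settling ties. Hence $g(x)=\mathbb P(T\le x)$.

Write $q=1-p$. The $i$th smallest of $V_1,\dots,V_d$ has density $\theta\, i\binom di p^{i-1}q^{d-i}$ at $x$. Since $d+1-2r\in\{0,1\}$, we get
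$$g'(x)=\theta\, r\binom dr(pq)^{r-1}\,\frac{p^{d+1-2r}+q^{d+1-2r}}2=D\,(4pq)^{r-1}.\tag{1}$$
Together with the symmetry of $T$ about $\frac12$, this gives all that we need to know about $g$:
$$g(1-x)=1-g(x),\qquad 0<g'(x)\le g'(\tfrac12)=D\qquad(0\le x\le1).\tag{2}$$

Now give the vertices independent copies $T_{k,j}$ of $T$, independent of $X_0$, and let
$$F_k(x)\triangleq\frac1{L_k}\sum_{j=1}^{L_k}\mathbb 1\{T_{k,j}\le x\}.$$
By subsection I-C, the recursion $\sigma_0=X_0$, $\sigma_k=F_k(\sigma_{k-1})$ generates $(\sigma_k)$ with the correct law. For $t\in(0,1]$, define the *sample quantile* $Q_k(t)$ as the $\lceil tL_k\rceil$th smallest of $T_{k,1},\dots,T_{k,L_k}$. For all other real $t$, put $Q_k(t)=t$. Finally, let
$$\tau_k\triangleq Q_1\circ\cdots\circ Q_k,\qquad H_k(t)\triangleq\mathbb P\big(\tau_k(t)\in(0,1]\big),$$
where $\tau_0$ is the identity. Note that $H_k$ vanishes outside $(0,1]$.

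**Lemma 1** (Pulling Back the Decoder). *For all $k\ge0$ and all real $t$,*
$$H_k(t)=\mathbb P^+(\sigma_k\ge t)-\mathbb P^-(\sigma_k\ge t)=1-2\,\mathbb P\big(\mathbb 1\{\sigma_k\ge t\}\ne X_0\big).$$

*Proof.* For $x\in[0,1]$, we have
$$F_k(x)\ge t\iff x\ge Q_k(t).\tag{3}$$
Indeed, for $t\in(0,1]$, both sides say that at least $\lceil tL_k\rceil$ thresholds are at most $x$. Both sides are true for $t\le0$ and false for $t>1$. Iterating (3) shows that $\sigma_k\ge t$ if and only if $X_0\ge\tau_k(t)$. As $\tau_k$ is independent of $X_0$, the middle expression in the lemma equals $\mathbb P(\tau_k(t)\le1)-\mathbb P(\tau_k(t)\le0)=H_k(t)$. The second equality holds because $X_0$ is fair. ∎

*Proof of Theorem 1.*

**Part 1:** Since $g(\frac12)=\frac12$ and $g'(\frac12)=D>1$, every $b$ slightly above $\frac12$ satisfies $g(b)>b$. Fix any $b$ as in the statement, and let $I=(1-b,b]$. The events
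$$A_k\triangleq\{F_k(1-b)\le1-b,\ \ F_k(b)\ge b\}$$
are independent. On $A_k$, every $t\in I$ satisfies $F_k(1-b)<t\le F_k(b)$, so $Q_k$ maps $I$ into $I$ by (3). Since $\frac12\in I\subseteq(0,1]$, it follows that
$$H_k(\tfrac12)\ge\prod_{i=1}^\infty\mathbb P(A_i)\qquad\text{for every }k.\tag{4}$$

Each factor is positive, because $A_i$ occurs when all thresholds of layer $i$ fall in $I$. By (2), $F_i(b)$ has mean $b+\gamma$ and $F_i(1-b)$ has mean $1-b-\gamma$. Hoeffding's inequality [17] states that an average of $n$ i.i.d. bits deviates from its mean by at least $\gamma$ in a given direction with probability at most $e^{-2\gamma^2n}$. Hence $1-\mathbb P(A_i)\le2e^{-2\gamma^2L_i}$, which is summable. So the product in (4) is positive, and Lemma 1 gives part 1.

**Part 2:** Define
$$\lambda_k\triangleq\int_0^1H_k(t)\,dt=\mathbb E^+[\sigma_k]-\mathbb E^-[\sigma_k],$$
where the equality comes from Lemma 1. Let $U$ be uniform on $(0,1]$ and independent of everything else. Then $Q_k(U)$ is a uniformly chosen threshold of layer $k$, so it has the law of $T$ and is independent of $\tau_{k-1}$. Therefore
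$$\lambda_k=\mathbb P\big(\tau_{k-1}(Q_k(U))\in(0,1]\big)=\int_0^1H_{k-1}(t)\,g'(t)\,dt\le D\lambda_{k-1}.\tag{5}$$
As $\lambda_0=1$, we obtain $\lambda_k\le D^k$.

Now return to the DAG and fix $G$. Realize each BSC as an edge that copies its input with probability $\theta$, and otherwise outputs a fresh fair bit. Run the network from both root values, using the same edge randomness and the same tie-breaking coins. Every edge and every gate is then a non-decreasing function, so the two runs satisfy $X^+_{k,j}\ge X^-_{k,j}$. Consequently,
$$\Delta_k(G)\le\mathbb P(X_k^+\ne X_k^-\mid G)\le\sum_{j=1}^{L_k}\mathbb E\big[X^+_{k,j}-X^-_{k,j}\,\big|\,G\big].\tag{6}$$
The right side has mean $L_k\lambda_k$. Also, $\Delta_k(G)$ is non-increasing in $k$, because $(X_k)$ is a Markov chain given $G$. Hence
$$\mathbb E\Big[\lim_{k\to\infty}\Delta_k(G)\Big]\le\inf_kL_k\lambda_k .\tag{7}$$
This infimum is $0$ since $L_kD^k\to0$. So $\Delta_k(G)\to0$ almost surely. ∎

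## IV. Analysis of AND-OR Rule Processing

For $d=2$, use the threshold $\max(V_1,V_2)$ at even levels and $\min(V_1,V_2)$ at odd levels. Then, for $x\in[0,1]$,
$$\mathbb E[F_k(x)]=\begin{cases}N(1-x),&k\text{ even},\\ 1-N(x),&k\text{ odd}.\end{cases}\tag{8}$$
Lemma 1, (6), and (7) hold with the same proofs.

To locate the critical noise level, put $c=\theta(1-\delta)$. This decreases in $\delta$ and equals $\frac34$ at $\delta_{\mathsf{andor}}$. In the coordinate $w=c-\theta^2x>0$, the map $N$ becomes $w\mapsto c-w^2$. Hence
$$h'(x)=4w(c-w^2)\le(4c/3)^{3/2},\tag{9}$$
where the bound is the maximum over $w>0$, attained at $w^2=c/3$.

*Proof of Theorem 2.*

**Part 1:** At $x=t_*$, we have $w+w^2=c>\frac34$. So $w>\frac12$ and $h'(t_*)=4w^2>1$. Thus $h(b)>b$ for $b$ slightly above $t_*$.

Fix any $b$ as in the statement, and put $\eta=\gamma/3$ and $a=N(b)+\eta$. Then $0<a<1$, since $N(b)<b$ and $\eta<1-b$. As $N$ is $2$-Lipschitz,
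$$N(b)=a-\eta,\qquad N(a)\ge h(b)-2\eta=b+\eta.\tag{10}$$
In particular $N(a)>t_*$, so $a<t_*<b$.

Let $I_k=(a_k,b_k]$ be $(a,b]$ for even $k$, and $(1-b,1-a]$ for odd $k$. The events
$$A_k\triangleq\{F_k(a_{k-1})\le a_k,\ \ F_k(b_{k-1})\ge b_k\}$$
are independent, and on $A_k$ the map $Q_k$ sends $I_k$ into $I_{k-1}$ by (3). Each $A_k$ has positive probability, since it occurs when all thresholds of layer $k$ fall in $I_{k-1}$. By (8) and (10), both inequalities defining $A_k$ hold in expectation with margin $\eta$. So Hoeffding's inequality gives $1-\mathbb P(A_k)\le2e^{-2\eta^2L_k}$. Therefore $H_{2k}(t_*)\ge\prod_{i\ge1}\mathbb P(A_i)>0$ for all $k$, and Lemma 1 gives part 1.

**Part 2:** Here $c<\frac34$, so $D_2<1$ by (9). Suppose first that $L_k\to\infty$. As in [2], the binomial variance formula gives the mean of two steps:
$$\psi_k(x)\triangleq\mathbb E\big[F_{2k}(F_{2k-1}(x))\big]=\mathbb E\big[(\delta+\theta F_{2k-1}(x))^2\big]=h(x)+\frac{\theta^2N(x)(1-N(x))}{L_{2k-1}}.$$
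Thus $\psi_k'\le D_2+2/L_{2k-1}\le\rho$ on $[0,1]$ for large $k$. For such $k$, Lemma 1 yields
$$\lambda_{2k}=\mathbb E^+[\psi_k(\sigma_{2k-2})]-\mathbb E^-[\psi_k(\sigma_{2k-2})]=\int_0^1H_{2k-2}(t)\,\psi_k'(t)\,dt\le\rho\,\lambda_{2k-2}.$$
Hence $L_{2k}\lambda_{2k}=O(L_{2k}\rho^k)\to0$, and (7) applies.

Otherwise, there is an $M$ with $L_k\le M$ infinitely often, and we argue as in [2, Proposition 3]. Independently at each such layer, all incoming edges output fresh bits with probability at least $(2\delta)^{2M}$. Almost surely this happens at some layer, and the two runs in (6) agree from then on. So $\Delta_k(G)\to0$ for every $G$. ∎

## V. Conclusion

Both sides of the phase transition come from the single function $H_k$. Below the critical noise level, its value at $\frac12$ is bounded below by a convergent product. Above that level, its integral contracts geometrically. We leave three questions.

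1. What is the least constant $C$ such that layers of size $(C+\varepsilon)\log k$ permit majority decoding for every $\varepsilon>0$? By Lemma 1, this is an exit problem for the quantile chain.
2. How fast must the layers grow to permit reconstruction at $\delta_{\mathsf{maj}}$? We do not claim that $\sqrt k$ in Proposition 1 is the right order.
3. It is conjectured in [2] that, for logarithmic layers, no processing functions permit reconstruction when $\delta\ge\delta_{\mathsf{maj}}$. Our representation needs monotone gates. Does it have a useful substitute for general gates?

## Appendix A: Proof of Proposition 1

We use the notation of section III. Since $D=1$ and $r\ge2$, (1) gives $g'(t)\le1-\theta^2(2t-1)^2$ on $[0,1]$.

Write $\lambda=\lambda_{k-1}$, and let $J$ be the interval of length $\lambda$ centered at $\frac12$. Because $0\le H_{k-1}\le1$,
$$\big(H_{k-1}(t)-\mathbb 1_J(t)\big)\big((2t-1)^2-\lambda^2\big)\ge0\qquad(0\le t\le1).$$
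The first factor has integral zero, so integrating gives
$$\int_0^1H_{k-1}(t)(2t-1)^2\,dt\ge\int_J(2t-1)^2\,dt=\frac{\lambda^3}3 .$$
The identity in (5) now yields $\lambda_k\le\lambda_{k-1}(1-\theta^2\lambda_{k-1}^2/3)$. Since $g'>0$, it also shows inductively that every $\lambda_k$ is positive.

Using $(1-u)^{-2}\ge1+2u$ for $0\le u<1$, we obtain $\lambda_k^{-2}\ge\lambda_{k-1}^{-2}+2\theta^2/3$. Hence $\lambda_k\le(1+2\theta^2k/3)^{-1/2}$. So $L_k\lambda_k\to0$, and (7) completes the proof. ∎
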